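\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\SIG}{\boldsymbol{\Sigma}^1_1}
\newcommand{\PI}{\boldsymbol{\Pi}^1_1}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\ind}{ind}

\title{The Complexity of Roots and Logarithms\\ of Invertible Operators}
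\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square root problem of Halmos, Lumer and Sch\"affer asks for a criterion that tells which operators on Hilbert space have a square root. We prove that there is no Borel criterion, and no coanalytic one, even for invertible operators. More precisely,
\begin{enumerate}
\item for each $m\ge2$, the set of invertible operators with an $m$th root is $\SIG$-complete;
\item the set of operators with a logarithm is $\SIG$-complete;
\item no $\PI$ set contains all operators with a logarithm and omits all invertible operators without roots; and
\item these statements persist when $\|A^n\|$, $n\in\mathbb Z$, is required to grow at most at a prescribed unbounded rate, however slow. They fail for bounded rates.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

In 1953 Halmos, Lumer and Sch\"affer \cite{HLS} asked for a necessary and sufficient condition for a bounded operator on a complex Hilbert space to have a square root. They showed that invertibility is not sufficient. In particular an invertible operator $A$ need not have a \emph{logarithm}, that is, a bounded operator $B$ with $e^B=A$. Deckard and Pearcy \cite{DP} found an invertible operator with roots of all orders and no logarithm. Conway and Morrel \cite{CM} described the norm closures and the interiors of the sets of $m$th powers and of exponentials. The sets themselves have not been characterized.

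In this article we show that these sets are as complicated as their definitions allow. Thus the quantifier ``there is an operator'' cannot be replaced by any Borel condition, nor by a Borel condition that is required to hold for all vectors or for all operators. The corresponding result for compositional square roots in $C[0,1]$ is due to Humke and Laczkovich \cite{HL} and Beleznay \cite{Bel}. As far as we know, it has not been shown before that the invertible squares or the exponentials form a non-Borel set.

For descriptive set theory we follow Kechris \cite{Kechris}. The space $B(\ell^2)$ carries the standard Borel structure generated by the matrix entries. On each closed ball this is the Borel structure of the strong operator topology, which is Polish there. Analytic sets are called $\SIG$, and their complements $\PI$. A set is \emph{$\SIG$-hard} if every $\SIG$ subset of a standard Borel space is its preimage under a Borel map. It is \emph{$\SIG$-complete} if in addition it is $\SIG$. A $\SIG$-hard set is not $\PI$, and hence not Borel. The trees $T\subseteq\omega^{<\omega}$ form a compact metrizable space, in which the trees with an infinite path form a $\SIG$-complete set \cite[Theorem 27.1]{Kechris}.

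An operator is \emph{rootless} if it has no $m$th root for any $m\ge2$. A \emph{growth function} is a nondecreasing function $\gamma:\{1,2,\dots\}\to(1,\infty)$. We put $\gamma(0)=1$ and
\[
\cG_\gamma=\{A\in B(\ell^2): A\text{ is invertible and }\|A^n\|\le\gamma(|n|)\text{ for all }n\in\mathbb Z\}.
\]

\begin{theorem}\label{main}
Let $\gamma$ be an unbounded growth function. To each tree $T$ one can assign an operator $A_T\in\cG_\gamma$, whose matrix entries depend continuously on $T$, in such a way that
\begin{enumerate}
\item if $T$ has an infinite path, then $A_T$ has a logarithm;
\item if $T$ has no infinite path, then $A_T$ is rootless.
\end{enumerate}
\end{theorem}

The operator $A_T$ will be multiplication by $z$ on a weighted space of vector-valued functions on the unit circle $\TT$. Some coordinates live on the whole circle, and the winding of $z$ obstructs roots there. The other coordinates, indexed by the nodes of $\omega^{<\omega}$, live on a half circle and can be used to undo the winding. The weights ensure that enough of them can be used at once exactly when $T$ has an infinite path.

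\section{Roots and logarithms are \texorpdfstring{$\SIG$}{analytic}}

\begin{lemma}\label{upper}
The set of invertible operators and the sets $\cG_\gamma$ are Borel. The set of $m$th powers and the set of exponentials are $\SIG$.
\end{lemma}
\begin{proof}
An operator $A$ is invertible iff there is a rational $c>0$ such that $\|Ax\|\ge c\|x\|$ and $\|A^*x\|\ge c\|x\|$ for all $x$ in a fixed countable dense set. An invertible $A$ is in $\cG_\gamma$ iff $\|x\|/\gamma(n)\le\|A^nx\|\le\gamma(n)\|x\|$ for all such $x$ and all $n\ge1$. These conditions are Borel.

The maps $S\mapsto S^m$ and $B\mapsto e^B$ are strongly continuous on each closed ball. So their ranges are countable unions of continuous images of Polish spaces.
\end{proof}

\begin{example}\label{bounded}
If $\gamma$ is bounded, then every $A\in\cG_\gamma$ is similar to a unitary operator, by a theorem of Sz.-Nagy \cite{Nagy}. By the spectral theorem $A$ has a logarithm $B$, and hence the roots $e^{B/m}$. Thus the hypothesis on $\gamma$ in Theorem \ref{main} cannot be dropped.
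\end{example}

\section{Operators associated with trees}

From now on $\gamma$ is a fixed unbounded growth function. Replacing $\gamma(n)$ by $\min(\gamma(n),n+1)$, we assume that $\gamma(n)\le n+1$.

Let $P$ be a Hilbert space with orthonormal basis $(p_n)_{n\in\omega}$, and let $X=\ell^2(\omega^{<\omega})$, with orthonormal basis $(e_t)$. Put $E=P\oplus X$. We write $Q$ for the orthogonal projection of $E$ onto $X$, and $Q_n$ for the orthogonal projection onto the closed span of $p_n$ and the vectors $e_t$ with $t\in\omega^n$. For $\xi\in X$ and $D\subseteq\omega^{<\omega}$, the restriction of $\xi$ to $D$ is denoted by $\xi\rest D$.

\subsection{Thin vectors detect infinite paths}

\begin{definition}
A vector $g\in X$ is \emph{simple} if it is nonzero and finitely supported, and its coordinates lie in $\mathbb Q+i\mathbb Q$ and have modulus at most $1$. A simple vector is \emph{$T$-thin} if no two distinct nodes that belong both to $T$ and to its support are comparable.
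\end{definition}

\begin{example}\label{pathExa}
Let $y$ be an infinite path through $T$ and let $g$ be $T$-thin. The support of $g$ contains at most one initial segment $y|n$ of $y$. Hence $\sum_n|\la e_{y|n},g\ra|^2\le1$, although $\|g\|$ may be arbitrarily large.
\end{example}

Without an infinite path there is no sequence like $(e_{y|n})$. The gliding hump argument that shows this is familiar from Banach spaces built on trees; compare Braga \cite[Section 3]{Braga}.

\begin{lemma}\label{hump}
Suppose that $T$ has no infinite path. For each $n$ let $\xi_n\in X$ be supported on $\omega^n$. If there is a constant $C$ such that
\[
\sum_n|\la\xi_n,g\ra|^2\le C^2\qquad\text{for all $T$-thin }g,
\]
then $\|\xi_n\|\to0$.
\end{lemma}
\begin{proof}
Suppose not. We shall find $\delta>0$, integers $n_1<n_2<\cdots$ and finite sets $D_l\subseteq\omega^{n_l}$ such that $\|\xi_{n_l}\rest D_l\|>\delta$, and such that for $l\ne l'$ no node of $D_l\cap T$ is comparable with a node of $D_{l'}\cap T$.

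If the restrictions of the $\xi_n$ to the complement of $T$ do not tend to $0$, we take the sets $D_l$ disjoint from $T$. Otherwise, let $T_s=\{t\in T:t\supseteq s\}$, and call $s\in T$ \emph{heavy} if $\|\xi_n\rest T_s\|$ does not tend to $0$. The root is heavy. Since there is no infinite path, some heavy node $s$ has no heavy immediate successor. Choose $\delta>0$ such that $\|\xi_n\rest T_s\|>2\delta$ for infinitely many $n$.

Suppose that $D_1,\dots,D_{l-1}\subseteq T_s\setminus\{s\}$ have been chosen. They are contained in finitely many sets $T_{s'}$, where $s'$ is an immediate successor of $s$. The restrictions of the $\xi_n$ to these sets tend to $0$. So there are an $n_l$, larger than $|s|$ and than the integers chosen before, and a finite set $D_l\subseteq T_s\cap\omega^{n_l}$ which avoids these sets $T_{s'}$ and satisfies $\|\xi_{n_l}\rest D_l\|>\delta$. Nodes in different sets $D_l$ extend different immediate successors of $s$, so they are incomparable.

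In either case, choose a simple vector $g_l$ supported on $D_l$ with $|\la\xi_{n_l},g_l\ra|>\delta$. For every $L$ the vector $g=g_1+\dots+g_L$ is $T$-thin, and $\la\xi_{n_l},g\ra=\la\xi_{n_l},g_l\ra$ for $l\le L$. Thus $L\delta^2\le C^2$ for every $L$, a contradiction.
\end{proof}

\subsection{The norms can vary arbitrarily slowly}

\begin{definition}
A \emph{test} for $T$ is a pair $(r,\Pi)$, consisting of a positive number and an orthogonal projection on $E$, of one of the following kinds.
\begin{itemize}
\item[(a)] $r$ is a positive integer and $\Pi=I$.
\item[(b)] $r$ is a positive integer and $\Pi=Q_n$ for some $n$.
\item[(c)] $r=\|g\|$ for a simple vector $g$. If $g$ is $T$-thin then $\Pi$ is the projection onto $\mathbb Cg$, so that $r\|\Pi x\|=|\la x,g\ra|$. Otherwise $\Pi=0$.
\end{itemize}
\end{definition}

The tests are indexed by a countable set that does not depend on $T$. Fix a list of the indices in which each occurs infinitely often, and let $(r_j,\Pi_j)$, $j\ge1$, be the resulting list of tests. The number $r_j$ is independent of $T$, and $\Pi_j$ is a locally constant function of $T$.

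For each $r>0$ fix a positive integer $N(r)$ such that
\begin{equation}\label{ramp}
1+r\min\bigl(1,\,d/N(r)\bigr)\le\gamma(d)\qquad\text{for all integers }d\ge1.
\end{equation}
To find one, take $d_0$ with $\gamma(d_0)\ge1+r$, and then $N(r)$ with $rd_0/N(r)\le\gamma(1)-1$.

Put $N_j=N(r_j)$, $k_1=0$ and $k_{j+1}=k_j+2N_j+2j$. The integers in $[k_j,k_{j+1})$ form the \emph{$j$th block}. On this block we define numbers $\rho_k$ as follows. They rise linearly from $0$ at $k_j$ to $r_j$ at $k_j+N_j$. They are equal to $r_j$ on the \emph{plateau}
\[
[\,k_j+N_j,\ k_j+N_j+j\,].
\]
They then fall linearly to $0$ at $k_j+2N_j+j$, and remain $0$ to the end of the block. Define Hilbert space norms on $E$, each equivalent to $\|\cdot\|$, by
\[
|x|_k=\begin{cases}
\|x+\rho_k\Pi_jx\|&\text{if $k$ is in the $j$th block,}\\
\|x\|&\text{if }k<0.
\end{cases}
\]
Note that $|x|_k=\|x\|$ for $k\le0$, and also for $k_j-j<k\le k_j$.

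\begin{lemma}\label{slow}
For all $x\in E$ and $k,k'\in\mathbb Z$ we have $\|x\|\le|x|_k$ and
\[
|x|_{k'}\le\gamma(|k-k'|)\,|x|_k .
\]
\end{lemma}
\begin{proof}
The first inequality is clear, and it gives the second when $k'<0$. Let $k'$ be in the $j$th block, let $d=|k-k'|\ge1$, and put $\eta=r_j\min(1,d/N_j)$. If $k$ is in the same block, then $|\rho_{k'}-\rho_k|\le\eta$, so $|x|_{k'}\le|x|_k+\eta\|x\|$. If it is not, then $\rho_{k'}\le\eta$, because $\rho$ vanishes at both ends of the block. So $|x|_{k'}\le(1+\eta)\|x\|$. In both cases $|x|_{k'}\le(1+\eta)|x|_k$, and \eqref{ramp} applies.
\end{proof}

\subsection{The operator \texorpdfstring{$A_T$}{A\_T} depends continuously on \texorpdfstring{$T$}{T}}

We write $\|\cdot\|_2$ for the norms of $L^2(\TT)$ and $L^2(\TT;E)$, taken with normalized measure, and $\hat f(k)$ for the Fourier coefficients of $f$. Let $\cH$ be the Hilbert space of all $f\in L^2(\TT;E)$ for which
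\[
\|f\|_{\cH}^2=\sum_{k\in\mathbb Z}|\hat f(k)|_k^2<\infty .
\]
By Lemma \ref{slow}, we have $\|f\|_2\le\|f\|_\cH$, all $C^\infty$ functions belong to $\cH$, and the operator $Z$ of multiplication by $z$ satisfies $\|Z^n\|\le\gamma(|n|)$ on $\cH$ for $n\in\mathbb Z$.

\begin{definition}
Let
\[
\cD=\{f\in C^\infty(\TT;E): Qf(z)=0\text{ whenever }\operatorname{Re}z\le0\},
\]
and let $\cK$ be the closure of $\cD$ in $\cH$. The operator $A_T$ is the restriction of $Z$ to $\cK$.
\end{definition}

Since $\cD$ is invariant under $Z$ and $Z^{-1}$, the operator $A_T$ is invertible, and $\|A_T^n\|\le\gamma(|n|)$ for all $n\in\mathbb Z$. The next lemma lets us regard $A_T$ as an element of $\cG_\gamma$.

\begin{lemma}\label{cont}
One can choose an orthonormal basis of $\cK$ for each $T$ so that the matrix entries of $A_T$ are continuous functions of $T$.
\end{lemma}
\begin{proof}
The space $\cD$ does not depend on $T$, and neither does the norm
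\[
\Bigl(\sum_k\gamma(|k|)^2\|\hat f(k)\|^2\Bigr)^{1/2},
\]
which dominates $\|f\|_\cH$ for every $T$. Choose a linearly independent sequence $(f_l)$ in $\cD$ whose span is dense in $\cD$ for this norm. The span is then dense in $\cK$ for every $T$.

For $f,f'\in\cD$, the inner product $\la f,f'\ra_\cH$ is the sum of a series of locally constant functions of $T$ which converges uniformly in $T$. It is therefore continuous in $T$. Hence the Gram--Schmidt process in $\cK$ turns $(f_l)$ into a basis whose vectors are finite combinations of the $f_l$ with coefficients continuous in $T$. As $Zf_l\in\cD$, the matrix entries of $A_T$ are continuous as well.
\end{proof}

\section{Roots and logarithms of \texorpdfstring{$A_T$}{A\_T}}

\subsection{An infinite path yields a logarithm}

\begin{lemma}\label{mult}
Let $\varphi\in C^\infty(\TT)$, and let $R\in B(E)$ satisfy $|Rx|_k\le c\,|x|_k$ for all $x$ and $k$. Then $f\mapsto\varphi\,Rf$ is a bounded operator on $\cH$.
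\end{lemma}
\begin{proof}
Applying $R$ pointwise is an operator of norm at most $c$. Multiplication by $\varphi$ is given by the series $\sum_n\hat\varphi(n)Z^n$, which converges in norm because $\|Z^n\|\le|n|+1$.
\end{proof}

\begin{proposition}\label{yes}
If $T$ has an infinite path, then $A_T$ has a logarithm.
\end{proposition}
\begin{proof}
Let $y$ be an infinite path. Define a partial isometry $J$ on $E$ by $Jp_n=e_{y|n}$ and $J\rest X=0$. Thus $J^*J=I-Q$ and $JJ^*\le Q$. The operators $I,Q,J,J^*,JJ^*$ span a finite-dimensional algebra $\mathfrak B$.

Every element of $\mathfrak B$ satisfies the hypothesis of Lemma \ref{mult}. Indeed, $I$ and $Q$ commute with the projections of all tests. Let $R$ be one of $J$, $J^*$ and $JJ^*$. Then $R$ commutes with the projections of the tests of kinds (a) and (b). If $g$ is $T$-thin, then $\|R^*g\|\le1$ by Example \ref{pathExa}. So for $k$ in a block whose test is given by $g$,
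\[
|Rx|_k\le\|Rx\|+|\la Rx,g\ra|\le2\|x\|\le2|x|_k .
\]

We now rotate $P$ onto $JP$ over the right half of the circle. Choose real $C^\infty$ functions $\alpha$ and $\psi$ on $[-\pi,\pi]$ such that
\begin{itemize}
\item $\alpha=0$ on $[-\pi,-\pi/2]$ and $\alpha=\pi/2$ on $[\pi/2,\pi]$;
\item $\psi=1$ on $[-\pi/2,\pi/2]$ and $\psi=0$ near $\pm\pi$.
\end{itemize}
The operator $V(\theta)=\cos\alpha(\theta)\,(I-Q)+\sin\alpha(\theta)\,J$ is a partial isometry with initial space $P$. Hence $F(\theta)=V(\theta)V(\theta)^*$ is an orthogonal projection in $\mathfrak B$. It equals $I-Q$ for $\theta\le-\pi/2$, and $JJ^*$ for $\theta\ge\pi/2$. Put
\[
b(\theta)=i\bigl(\theta I+2\pi F(\theta)\bigr)\bigl(I-Q+\psi(\theta)Q\bigr).
\]
Near $-\pi$ we have $b(\theta)=i(\theta+2\pi)(I-Q)$, and near $\pi$ we have $b(\theta)=i\theta(I-Q)$. Thus $e^{i\theta}\mapsto b(\theta)$ is a $C^\infty$ function from $\TT$ to $\mathfrak B$. Expanding it in a basis of $\mathfrak B$ and using Lemma \ref{mult}, we see that pointwise multiplication by $b$ is a bounded operator $B$ on $\cH$.

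For $|\theta|\le\pi/2$ we have $b(\theta)=i\theta I+2\pi iF(\theta)$, so $e^{b(\theta)}=e^{i\theta}I$. For $|\theta|\ge\pi/2$, the operator $b(\theta)$ acts on $P$ as one of the scalars $i\theta$ and $i(\theta+2\pi)$, and the functions in $\cD$ take their values in $P$. It follows that $B\cD\subseteq\cD$ and that $e^{b(\theta)}f(e^{i\theta})=e^{i\theta}f(e^{i\theta})$ for all $f\in\cD$ and all $\theta$.

Since $\cH$ embeds continuously in $L^2(\TT;E)$, the operator $e^B$ is multiplication by $e^b$. So $B$ leaves $\cK$ invariant, and $e^B$ agrees with $A_T$ on $\cD$ and hence on $\cK$.
\end{proof}

\subsection{Without an infinite path there are no roots}

The obstruction is the Fredholm index of a Toeplitz operator, as in Douglas \cite[Chapter 7]{Douglas}. Let $\Lambda$ be the orthogonal projection of $L^2(\TT)$ onto the closed span of $\{z^k:k\le0\}$, and let $M_\sigma$ denote multiplication by $\sigma$.

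\begin{lemma}\label{index}
If $\sigma\in L^\infty(\TT)$ and $(I-\Lambda)M_\sigma\Lambda$ is compact, then $\sigma^m\ne z$ for every $m\ge2$.
\end{lemma}
\begin{proof}
Let $Y$ be the compression of $M_\sigma$ to the range of $\Lambda$. By hypothesis, $Y^m$ differs from the compression of $M_{\sigma^m}$ by a compact operator. If $\sigma^m=z$, the latter compression is a backward shift, which is Fredholm of index $1$. Then $Y$ is Fredholm and $m\ind Y=1$, which is impossible.
\end{proof}

We shall extract such a function $\sigma$ from a root of $A_T$. As is usual for operators commuting with a weighted shift (see Shields \cite{Shields}), we study the root through its Fourier coefficients.

\begin{proposition}\label{no}
If $T$ has no infinite path, then $A_T$ is rootless.
\end{proposition}
\begin{proof}
Suppose that $S\in B(\cK)$ and $S^m=A_T$, where $m\ge2$. Then $S$ commutes with $A_T$ and its inverse. Put $C=\|S\|$, and let $\cL$ be the closure of $\cD$ in $L^2(\TT;E)$. Then $\cK\subseteq\cL$.

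\begin{claim}\label{extend}
$S$ extends to an operator on $\cL$, again denoted by $S$, with $\|Sf\|_2\le C\|f\|_2$. The extension satisfies $S^mf=zf$ and $S(\varphi f)=\varphi\,Sf$ for all $f\in\cL$ and $\varphi\in L^\infty(\TT)$.
\end{claim}
\begin{proof}
Let $f\in\cD$ and $k\le0$. Then
\[
\|Sf\|_2=\|z^kSf\|_2\le\|S(z^kf)\|_\cH\le C\Bigl(\sum_d|\hat f(d)|_{k+d}^2\Bigr)^{1/2}.
\]
We have $|\hat f(d)|_{k+d}\le\gamma(|d|)\|\hat f(d)\|$, and $|\hat f(d)|_{k+d}=\|\hat f(d)\|$ as soon as $k\le-d$. By dominated convergence, the right-hand side tends to $C\|f\|_2$ as $k\to-\infty$. So $S\rest\cD$ extends continuously to $\cL$.

The extension agrees with $S$ on $\cK$, since convergence in $\cH$ implies convergence in $L^2$. Hence its $m$th power is multiplication by $z$, and it commutes with multiplication by trigonometric polynomials. Multiplication by $\varphi\in L^\infty(\TT)$ is the strong limit of multiplication by the Fej\'er means of $\varphi$. It therefore preserves $\cL$ and commutes with $S$.
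\end{proof}

We regard each $x\in P$ as a constant function, so that $x\in\cD$. Let $S_dx\in E$ be the $d$th Fourier coefficient of $Sx$. Since $S(z^kx)=z^kSx$,
\begin{equation}\label{coef}
\sum_{d\in\mathbb Z}|S_dx|_{k+d}^2\le C^2|x|_k^2\qquad(x\in P,\ k\in\mathbb Z).
\end{equation}

\begin{claim}\label{diag}
We have $Sp_n=\sigma_np_n+h_n$, where $\sigma_n\in L^\infty(\TT)$, $\|\sigma_n\|_\infty\le C$, $h_n=QSp_n$ and $\|h_n\|_2\to0$. Moreover, a subsequence of $(\sigma_n)$ converges in $L^2(\TT)$.
\end{claim}
\begin{proof}
First consider a test $(r,I)$ of kind (a), listed in position $j$, and put $N=N(r)$. Apply \eqref{coef} with $k=k_j$ and with $k=k_j+2N+j$. At both places $|x|_k=\|x\|$, while on the plateau the norm is $(1+r)\|\cdot\|$. Keeping only the terms for which $k+d$ is on the plateau, and then letting $j\to\infty$ through the occurrences of the test, we obtain
\begin{equation}\label{tail}
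\sum_{|d|\ge N(r)}\|S_dx\|^2\le\frac{2C^2}{(1+r)^2}\,\|x\|^2\qquad(x\in P,\ r=1,2,\dots).
\end{equation}

Next fix $d$. Every test $(r,\Pi)$ is listed in some position $j\ge|d|$, so we may apply \eqref{coef} with both $k$ and $k+d$ on its plateau. This gives
\begin{equation}\label{plateau}
r\,\|\Pi S_dx\|\le C\|x\|\qquad\text{for all $x\in P$ with }\Pi x=0 .
\end{equation}
Taking $\Pi=Q_{n'}$ with $n'\ne n$, and letting $r\to\infty$, we get $Q_{n'}S_dp_n=0$. Thus $S_dp_n$ is the sum of a multiple of $p_n$ and a vector $\xi_n=QS_dp_n$ supported on $\omega^n$. For a $T$-thin vector $g$, inequality \eqref{plateau} says that the functional $x\mapsto\la S_dx,g\ra$ on $P$ has norm at most $C$. That is, $\sum_n|\la\xi_n,g\ra|^2\le C^2$. By Lemma \ref{hump}, $\|QS_dp_n\|\to0$ as $n\to\infty$.

This holds for every $d$. Hence $Sp_n=\sigma_np_n+h_n$ with $\sigma_n\in L^2(\TT)$, and each Fourier coefficient of $h_n$ tends to $0$ in norm. By \eqref{tail}, the tails of the Fourier series of $\sigma_n$ and $h_n$ are small uniformly in $n$. It follows that $\|h_n\|_2\to0$ and that the bounded sequence $(\sigma_n)$ is relatively compact in $L^2(\TT)$. Finally, for $\varphi\in L^\infty(\TT)$, Claim \ref{extend} gives
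\[
\|\varphi\sigma_n\|_2\le\|S(\varphi p_n)\|_2\le C\|\varphi\|_2,
\]
so $\|\sigma_n\|_\infty\le C$.
\end{proof}

Let $\sigma$ be the limit of a convergent subsequence of $(\sigma_n)$. Then $\|\sigma\|_\infty\le C$.

\begin{claim}\label{power}
$\sigma^m=z$.
\end{claim}
\begin{proof}
For each $l\ge0$ we have $S(\sigma_n^lp_n)=\sigma_n^{l+1}p_n+\sigma_n^lh_n$, and $\|\sigma_n^lh_n\|_2\to0$. Since $S$ is bounded on $\cL$, induction on $l$ gives $\|S^lp_n-\sigma_n^lp_n\|_2\to0$. For $l=m$ this says that $\|z-\sigma_n^m\|_2\to0$. The functions $\sigma_n$ are uniformly bounded, so $\sigma_n^m\to\sigma^m$ in $L^2(\TT)$ along the subsequence.
\end{proof}

\begin{claim}\label{hankel}
$(I-\Lambda)M_\sigma\Lambda$ is compact.
\end{claim}
\begin{proof}
Fix a positive integer $r$, put $N=N(r)$, and let $\varphi$ be a trigonometric polynomial in the range of $\Lambda$. Suppose that the test $(r,I)$ is listed in position $j$, where $j$ exceeds the degree of $\varphi$. The Fourier coefficients of $z^{k_j}\varphi p_n$ vanish outside $(k_j-j,k_j]$, so the norm of this function in $\cH$ is $\|\varphi\|_2$. Its image under $S$ is $z^{k_j}\varphi\,Sp_n$, whose $p_n$-coordinate is $z^{k_j}\varphi\sigma_n$. Looking at the plateau of the $j$th block, we find that
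\[
(1+r)^2\sum_{d=N}^{N+j}\bigl|\widehat{\varphi\sigma_n}(d)\bigr|^2\le C^2\|\varphi\|_2^2 .
\]
Let $n\to\infty$ along the subsequence, and then let $j\to\infty$ through the occurrences of the test. If $\Lambda_N$ is the projection onto the closed span of $\{z^d:d\ge N\}$, the result is
\[
\|\Lambda_NM_\sigma\Lambda\|\le\frac{C}{1+r}.
\]
The projection $I-\Lambda-\Lambda_N$ has finite rank. So $(I-\Lambda)M_\sigma\Lambda$ is within $C/(1+r)$ of an operator of finite rank, for every $r$.
\end{proof}

Claims \ref{power} and \ref{hankel} contradict Lemma \ref{index}.
\end{proof}

Theorem \ref{main} follows from Lemma \ref{cont} and Propositions \ref{yes} and \ref{no}.

\section{Roots and logarithms are \texorpdfstring{$\SIG$}{analytic}-complete}

\begin{corollary}\label{between}
Let $\gamma$ be an unbounded growth function. If a set $\mathcal C\subseteq B(\ell^2)$ contains every exponential in $\cG_\gamma$ and no rootless operator in $\cG_\gamma$, then $\mathcal C$ is $\SIG$-hard. In particular it is not $\PI$.
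\end{corollary}
\begin{proof}
By Theorem \ref{main}, the map $T\mapsto A_T$ is Borel, and $A_T\in\mathcal C$ iff $T$ has an infinite path.
\end{proof}

\begin{corollary}
The following subsets of $B(\ell^2)$ are $\SIG$-complete:
\begin{enumerate}
\item for each $m\ge2$, the invertible operators with an $m$th root;
\item the invertible operators with roots of all orders;
\item the operators with a logarithm.
\end{enumerate}
The intersection of any of these sets with $\cG_\gamma$ is $\SIG$-complete if $\gamma$ is unbounded, and is the whole Borel set $\cG_\gamma$ if $\gamma$ is bounded.
\end{corollary}
\begin{proof}
The sets and their intersections with $\cG_\gamma$ are $\SIG$ by Lemma \ref{upper}, since $\SIG$ is closed under countable intersections. Hardness follows from Corollary \ref{between}. The bounded case is Example \ref{bounded}.
\end{proof}

Even when an operator is known to have a logarithm, a root of it cannot be found by a Borel procedure.

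\begin{corollary}
Let $m\ge2$. There is no Borel map $\Phi:B(\ell^2)\to B(\ell^2)$ such that $\Phi(A)^m=A$ for every exponential $A$.
\end{corollary}
\begin{proof}
Otherwise $\{A:\Phi(A)^m=A\}$ would be a Borel set containing every exponential and no rootless operator, contrary to Corollary \ref{between}.
\end{proof}

\begin{remark}
If $\gamma(n)\le n+1$, the operators in $\cG_\gamma$ have spectrum in $\TT$. By polar decomposition, each of them is within $\gamma(1)-1$ of a unitary operator, and $\gamma(1)$ may be taken as close to $1$ as we wish. So the whole complexity of the problem is already present arbitrarily near the unitary group, where every operator has a logarithm.
\end{remark}

Our operators have either a logarithm or no roots at all, so they say nothing about the intermediate behaviour found in \cite{DP}.

\begin{question}
Is there a Borel set of invertible operators, all having roots of all orders, in which the exponentials form a $\SIG$-complete subset?
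\end{question}

\begin{thebibliography}{99}

\bibitem{Bel} F.~Beleznay, The complexity of the collection of countable linear orders of the form $I+I$, \emph{J. Symbolic Logic} 64 (1999), 1519--1526.

\bibitem{Braga} B.~M. Braga, On the complexity of some inevitable classes of separable Banach spaces, arXiv:1508.01961 (2015).

\bibitem{CM} J.~B. Conway and B.~B. Morrel, Roots and logarithms of bounded operators on Hilbert space, \emph{J. Funct. Anal.} 70 (1987), 171--193.

\bibitem{DP} D.~Deckard and C.~Pearcy, On rootless operators and operators without logarithms, \emph{Acta Sci. Math. (Szeged)} 28 (1967), 1--7.

\bibitem{Douglas} R.~G. Douglas, \emph{Banach Algebra Techniques in Operator Theory}, 2nd ed., Graduate Texts in Mathematics 179, Springer, 1998.

\bibitem{HLS} P.~R. Halmos, G.~Lumer and J.~J. Sch\"affer, Square roots of operators, \emph{Proc. Amer. Math. Soc.} 4 (1953), 142--149.

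\bibitem{HL} P.~D. Humke and M.~Laczkovich, The Borel structure of iterates of continuous functions, \emph{Proc. Edinburgh Math. Soc.} 32 (1989), 483--494.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Shields} A.~L. Shields, Weighted shift operators and analytic function theory, in \emph{Topics in Operator Theory}, Math. Surveys 13, Amer. Math. Soc., 1974, 49--128.

\bibitem{Nagy} B.~Sz.-Nagy, On uniformly bounded linear transformations in Hilbert space, \emph{Acta Sci. Math. (Szeged)} 11 (1947), 152--157.

\end{thebibliography}
\end{document}
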